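# Entanglement entropy of massless fields of any spin on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the universal terms in the entanglement entropy of a sphere, defined by mutual information, for every free massless field of finite spin in every dimension $d\ge4$. This includes $p$-forms, gravitons, gravitinos and fields of mixed symmetry, which in general are not conformal. We prove that the algebras inside and outside a sphere factorize into the radial modes of a scalar or spinor field, with multiplicities given by a single polynomial $P_\lambda$. The mutual information of concentric spheres is then an exact combination of those of scalars or spinors in dimensions $d,d-2,\dots$, plus a finite correction whose short distance limit we compute in closed form. With the accepted scalar and spinor coefficients, this gives the logarithmic and double logarithmic terms for even $d$ and the constant term for odd $d$. The Maxwell coefficient $-16/45$ is the case $P_\lambda=2(\Delta^2-1)$.

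## 1 Introduction

The mutual information $I$ between a ball of radius $R_1$ and the exterior of a concentric ball of radius $R_2$ is a regularized entanglement entropy that needs no choice of boundary algebra [1,2]. For a free massless field and small $\epsilon=\log(R_2/R_1)$ it has the form

$$
\tfrac12 I=\frac{a}{\epsilon^{d-2}}+\dots+c_{\log}\log\frac1\epsilon+c_{\log\log}\log\log\frac1\epsilon+S_0+\dots\tag{1}
$$

In a conformal theory $c_{\log}$ is expected to follow from the trace anomaly [3]. Casini and Huerta [1] showed that the $d=4$ Maxwell field on a sphere is equivalent to two scalars without their $l=0$ modes. This gives Dowker's value $-16/45$ [4] instead of the anomaly $-31/45$. The difference was later attributed to the absence of charges [5], and the mutual information of the missing modes is now known exactly [6].

The same reduction was carried out in $d=4$ for the graviton [7] and the gravitino [8]. The formula $-(1+15h^2)/45$ for helicity $h$ was conjectured in [7] and supported in [9]. The corresponding mode content follows from the conformal group analysis of [10].

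Less is known for $d>4$, where most massless fields are not conformal. David and Mukherjee [11] obtained logarithmic coefficients for conformal forms on $S^1\times H^{d-1}$. They also proposed values for symmetric tensors, by prescribing a mass spectrum on that space. Abate and Martinek [12] solved the Dirac field for all $d$, noting that their method does not reach the gravitino for $d\neq4$. The closest work is by Casini and Saba [13], who reduced the Maxwell field in any $d$ to scalar modes and expressed its mutual information through scalars in $d$ and $d-2$ dimensions.

Here we treat all finite spin representations together. Instead of fixing a gauge and diagonalizing a Hamiltonian, we use the fact that Lorentz covariance fixes how fast each partial wave of a localized excitation vanishes at zero energy. This exponent identifies the radial mode.

The factorization (9), the identity (12) and the limit (5) are derived in full. To turn them into numbers we use the accepted short distance expansions for scalars and spinors, as do [1,13]. These are stated in section 4 and are not rederived.

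Section 2 describes the radial modes. Section 3 proves the equivalence for a general field. Section 4 gives the universal terms and compares them with known cases, and section 5 is a short discussion. The limit (5) is proved in the appendix.

## 2 Mutual information for a radial mode

We work with complex fields and divide their mutual information by two. A complex Gaussian field is specified by a Hilbert space $\mathcal K$, a self-adjoint operator $Z$ with $Z^2=1$, and operators $\Phi^\dagger(F)$ linear in $F\in\mathcal K$, with

$$
\langle\Phi(F)\Phi^\dagger(F')\rangle=\tfrac12\langle F,(1+Z)F'\rangle,\qquad
\langle\Phi^\dagger(F')\Phi(F)\rangle=\tfrac12\langle F,(1-Z)F'\rangle .\tag{2}
$$

We write $[F,F']$ for the commutator $\langle F,ZF'\rangle$ in the bosonic case, and for the anticommutator $\langle F,F'\rangle$ in the fermionic one. Local algebras correspond to closed subspaces $L\subset\mathcal K$. Let $L^c$ be the set of vectors having zero bracket with $L$. Then $L^{cc}=L$.

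The radial mode of dimension $\Delta>0$ is

$$
\mathcal K_\Delta=L^2\!\left(\mathbb R,|k|^{2\Delta-1}\tfrac{dk}{2\pi}\right),\qquad Z=\operatorname{sgn}k .\tag{3}
$$

Its interior subspace $A_\Delta(R)$ is the closure of the Fourier transforms $\hat\eta(k)=\int dt\,e^{ikt}\eta(t)$ of test functions supported in $(-R,R)$. Its exterior subspace is $B_\Delta(R)=A_\Delta(R)^c$. If $h\in\mathcal K_\Delta$ is the transform of a distribution supported in $[-R,R]$, then $h\in A_\Delta(R)$. This is seen by shrinking the support with a dilatation and then smoothing.

These are the usual partial waves in the energy representation [12,14]. A scalar wave of angular momentum $l$ has $\Delta=l+(d-2)/2$ and Hamiltonian

$$
H_\Delta=\frac12\int_0^\infty dr\left(\pi^2+(\partial_r\phi)^2+\frac{\Delta(\Delta-1)}{r^2}\phi^2\right),\tag{4}
$$

with $\phi\sim r^\Delta$ at the origin. A spinor wave of angular momentum $j$ has $\Delta=j+(d-2)/2$ and a mass term $(\Delta-\frac12)/r$.

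Let $I_\Delta(\epsilon)$ be half the mutual information between $A_\Delta(R_1)$ and $B_\Delta(R_2)$, and let $D_\Delta=I_\Delta-I_{\Delta+1}$. We show in the appendix that

$$
\lim_{\epsilon\to0}\tfrac12D_\Delta=\sigma(\Delta)=
\begin{cases}
\log\Gamma(\Delta)-\Delta\psi(\Delta)+\Delta-\frac12+\frac12\log\frac{\Delta}{2\pi}&\text{bosons},\\[4pt]
-\log\Gamma(\Delta+\frac12)+\Delta\psi(\Delta+\frac12)-\Delta+\frac12\log2\pi&\text{fermions},
\end{cases}\tag{5}
$$

where $\psi$ is the digamma function. Thus all modes in a tower $\Delta,\Delta+1,\dots$ have the same divergent terms.

## 3 Entanglement entropy for a general massless field in the sphere

### 3.1 Polarizations and harmonics

A massless particle of finite spin carries an irreducible representation of $\mathrm{Spin}(d-2)$, with highest weight $\lambda=(\lambda_1,\dots,\lambda_m)$ and $m=\lfloor d/2\rfloor-1$. We put $s=|\lambda_1|$.

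Let $E$ be the finite dimensional Lorentz representation with highest weight $(s,\lambda_1,\dots,\lambda_m)$. This is the tensor type of the field strength: $F_{\mu\nu}$ for a photon, the linearized Weyl tensor for a graviton, and so on. We give $E$ a scalar product in which rotations are unitary and boosts are Hermitian.

Fix a null vector $p_*$ of unit energy, and let $a_t$ be the boost with $a_tp_*=e^tp_*$. The vectors of $E$ invariant under the null rotations that fix $p_*$ form a subspace $V$. It carries the representation $\lambda$, and $a_t=e^{st}$ on it. For $p=gp_*$ the physical polarizations form the space $V_p=gV$. Writing $p=k(1,v)$ with $v\in S^{d-2}$, this space depends only on $v$. We call $\Pi(v)$ its orthogonal projector.

The harmonics are the functions $Y(v)\in V_{(1,v)}$. By Frobenius reciprocity and the branching rule for orthogonal groups, they decompose under $\mathrm{Spin}(d-1)$ into irreducible spaces $\mathcal H_\mu$, each occurring once. Their highest weights satisfy

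$$
\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\dots,\tag{6}
$$

with an absolute value on the last entry, and $\mu_1-s$ is an integer.

Let $\Gamma_n$ be the space of smooth functions $\Psi(p)\in V_p$ on the forward cone that are homogeneous of degree $n+s$. The Lorentz group acts by $(g\Psi)(p)=g\Psi(g^{-1}p)$. We need the following form of a standard fact about induced representations.

**Lemma.** *If $W\subset\Gamma_n$ is nonzero, finite dimensional and Lorentz invariant, then $n-s$ is a nonnegative integer, and the restriction of $W$ to $k=1$ is exactly $\bigoplus_{\mu_1\le n}\mathcal H_\mu$.*

To prove it, take an irreducible summand $W'$ of $W$. The evaluation $\Psi\mapsto\Psi(p_*)$ is nonzero on $W'$, because the group is transitive on the cone. It commutes with $\mathrm{Spin}(d-2)$, is invariant under null rotations, and satisfies $(a_t\Psi)(p_*)=e^{-nt}\Psi(p_*)$. It therefore identifies the lowest boost eigenspace of $W'$ with $V$, with eigenvalue $e^{-nt}$.

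Hence $W'$ has highest weight $(n,\lambda_1,\dots,\lambda_m)$, up to the sign of $\lambda_m$ for even $d$. Dominance of this weight gives $n-s\in\mathbb N_0$. The restriction of this representation to $\mathrm{Spin}(d-1)$ consists of the weights (6) with $\mu_1\le n$. Each harmonic occurs only once, so $W=W'$ and the lemma follows.

### 3.2 The field: correlators and commutators

Consider the matrix $M(p)=k^{2s}\Pi(v)$. Write a Lorentz transformation as a rotation times $a_t$ times a null rotation. The properties of $V$ then give $M(gp_*)=gM(p_*)g^\dagger$, and so $M(gp)=gM(p)g^\dagger$ for all $p$.

The entries of $M$ thus span a finite dimensional invariant space of scalar functions of degree $2s$. By the lemma for $\lambda=0$ there is only one such space, the polynomials of degree $2s$. So $M$ is a polynomial on the cone.

The field strength $\Phi(x)$, with values in $E$, is defined as in [15] by

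$$
\langle\Phi(x)\Phi^\dagger(y)\rangle\propto\int\frac{d^{d-1}p}{p^0}\,M(p)\,e^{-ip(x-y)},\tag{7}
$$

with the opposite sign in the exponent for the opposite ordering. Since $M(-p)=(-1)^{2s}M(p)$, the field is local, with statistics $(-1)^{2s}$.

A test function $f$ enters the correlators only through

$$
F(k,v)=\Pi(v)\hat f(k,kv),\qquad k\in\mathbb R .
$$

The correlators take the form (2), with $Z=\operatorname{sgn}k$ and $\mathcal K$ defined by the measure $|k|^{2s+d-3}dk\,dv/2\pi$. For a region $O$, let $\mathcal K(O)$ be the closure of the $F$ with $f$ supported in $O$. It describes the algebra generated by the gauge invariant field in $O$.

We expand $F$ in terms of the form

$$
F(k,v)=k^{\mu_1-s}\,h(k)\,Y(v),\qquad Y\in\mathcal H_\mu,\qquad \Delta(\mu)=\mu_1+\frac{d-2}{2}.\tag{8}
$$

This is a unitary identification $\mathcal K=\bigoplus_\mu\mathcal K_{\Delta(\mu)}\otimes\mathcal H_\mu$ that preserves $Z$. Any other integer power of $k$ would also do this, with a shifted $\Delta$. The power in (8) is singled out by localization.

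### 3.3 The algebras inside and outside the sphere

Let $O_R=\{|t|+|\vec x|<R\}$ and $O_R'=\{|\vec x|>R+|t|\}$. We now prove that, for all $R$,

$$
\boxed{\;\mathcal K(O_R)=\bigoplus_\mu A_{\Delta(\mu)}(R)\otimes\mathcal H_\mu,\qquad
\mathcal K(O_R')=\bigoplus_\mu B_{\Delta(\mu)}(R)\otimes\mathcal H_\mu\;}\tag{9}
$$

Call $\mathcal A$ the first direct sum. Locality gives $\mathcal K(O_R)\subset\mathcal K(O_R')^c$. It is therefore enough to show $\mathcal A\subset\mathcal K(O_R)$ and $\mathcal K(O_R')^c\subset\mathcal A$. The three spaces then coincide, and taking complements gives the second equality.

*First inclusion.* Fix $\mu$. Consider the functions $M(p)Q(p)$, where $Q$ is an $E$-valued homogeneous polynomial of degree $\mu_1-s$. They form a nonzero, finite dimensional, invariant subspace of $\Gamma_{\mu_1}$. By the lemma, every $Y\in\mathcal H_\mu$ equals $\Pi(v)Q(1,v)$ for some $Q$.

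Now take $f=Q(i\partial)[\eta(t)\delta_\varepsilon(\vec x)]$, where $\eta$ is supported in $(-R,R)$ and $\delta_\varepsilon$ is a smooth approximation to the delta function. For small $\varepsilon$ the support of $f$ lies in $O_R$. By dominated convergence, $F\to k^{\mu_1-s}\hat\eta(k)Y(v)$ in $\mathcal K$. These vectors span a dense subspace of $\mathcal A$.

*Second inclusion.* The space $\mathcal K(O_R')^c$ is rotation invariant and the $\mathcal H_\mu$ are inequivalent. It is therefore spanned by vectors $F=k^{-2s}w(k)Y(v)$ with $Y\in\mathcal H_\mu$. For both statistics, the bracket of such a vector with the field is proportional to the classical wave

$$
U(t,\vec x)=\int dk\,\operatorname{sgn}(k)\,|k|^{d-3}w(k)\int dv\,Y(v)\,e^{-ik(t-v\cdot\vec x)} .
$$

By assumption $U$ vanishes in $O_R'$, so its Cauchy data at $t=0$ are distributions supported in $|\vec x|\le R$. Its spatial Fourier transform at $\vec p=kv$, for $k>0$, is proportional to

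$$
k^{-1}\left[w(k)Y(v)e^{-ikt}-w(-k)Y(-v)e^{ikt}\right].
$$

Solving for $w$ we find, for both signs of $k$,

$$
w(k)Y(v)=U_0(kv)+k\,U_1(kv),\tag{10}
$$

where $U_0$ and $U_1$ are Fourier transforms of distributions supported in the ball.

Fixing $v$ with $Y(v)\ne0$ shows that $w$ is entire, and is the transform of a distribution supported in $[-R,R]$. Let $k^N$ be its first nonzero Taylor term. Expanding (10) shows that $k^NY(v)$ is the restriction to the cone of a homogeneous polynomial of degree $N$.

The polynomial elements of $\Gamma_{N-s}$ form a finite dimensional invariant space, and we have just seen that it contains the harmonic $Y$. The lemma then gives $N\ge\mu_1+s$. Consequently $h=w/k^{\mu_1+s}$ is entire. By the Paley–Wiener theorem it is again the transform of a distribution supported in $[-R,R]$. Thus $h\in A_{\Delta(\mu)}(R)$, and (9) is proved.

The proof also gives Haag duality for the ball (twisted duality for fermions). No operator can be added to the ball algebra without violating locality with the exterior.

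Since the algebra and the vacuum both factorize, the modular Hamiltonian of the ball is the sum of the radial ones found in [14]. Each is the integral of the radial energy density with weight $\pi(R^2-r^2)/R$. This extends the Maxwell result of [13] to every $\lambda$.

### 3.4 Mutual information

Let $I_\lambda$ be half the mutual information of the complex field. Two copies of a real field form a complex one. The mutual information of any such theory is therefore the sum of $I_\lambda$ over its irreducible particle representations, antiparticles included. For example, the $d=4$ Maxwell field has $\lambda=1$ and $\lambda=-1$.

The lemma also counts the modes. The number of harmonics with $\Delta(\mu)\le\Delta$ is the dimension of the Lorentz representation $(n,\lambda)$, with $n=\Delta-(d-2)/2$. Put $\ell_i=\lambda_i+d/2-1-i$. Weyl's formula gives this dimension as

$$
P_\lambda(\Delta)=\frac{2\dim\lambda}{(d-2)!}\,\prod_{i=1}^m(\Delta^2-\ell_i^2)\times
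\begin{cases}1& d\text{ even},\\ \Delta& d\text{ odd}.\end{cases}\tag{11}
$$

The lowest mode has $\Delta_0=s+(d-2)/2$, and $P_\lambda(\Delta_0-1)=0$. By (9),

$$
I_\lambda=\sum_{\Delta=\Delta_0,\Delta_0+1,\dots}\left[P_\lambda(\Delta)-P_\lambda(\Delta-1)\right]I_\Delta .
$$

We now generalize the rearrangement of degeneracies used in [13]. Let $\Lambda$ be the set of positive numbers in $\Delta_0+\mathbb Z$. Let $P^{(d')}$ and $I^{(d')}$ refer to the basic field of the same statistics in dimension $d'$, namely $\lambda=0$ for bosons and $\lambda=(\frac12,\dots,\frac12)$ for fermions. In low dimensions we set:

- $P^{(3)}=2\Delta$, with $I^{(3)}$ that of a real scalar or a Majorana field;
- $P^{(2)}=1$, with $I^{(2)}=I_1$ for bosons and $I^{(2)}=I_{1/2}$ for fermions.

The polynomial $P^{(d')}$ has degree $d'-2$ and parity $(-1)^{d'}$. Hence there is a unique expansion $P_\lambda=\sum_{d'}N_{d'}P^{(d')}$, with $d'=d,d-2,\dots$

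Each $P^{(d')}$ vanishes at the points of $\Lambda$ below its own lowest mode, so it is the correct counting function on all of $\Lambda$. The true counting function of $\lambda$ differs from $P_\lambda$ only at the points $\Delta<\Delta_0$, where it is zero. Using that the $I^{(d')}$ are finite, a finite summation by parts gives

$$
\boxed{\;I_\lambda=\sum_{d'}N_{d'}\,I^{(d')}-\sum_{\Delta\in\Lambda,\ \Delta<\Delta_0}P_\lambda(\Delta)\,D_\Delta\;}\tag{12}
$$

for all $R_1<R_2$. By (5), the last sum has a finite and explicit limit as $\epsilon\to0$.

For the $d=4$ Maxwell field the total polynomial is $2(\Delta^2-1)$, and (12) becomes $I=2I^{(4)}-2I_1$. This is the result of [1]. For $d\ge5$ we get

$$
\begin{aligned}
I_{\rm Maxwell}&=(d-2)I^{(d)}-I^{(d-2)}+D_{d/2-2},\\
I_{\rm graviton}&=\tfrac{d(d-3)}2I^{(d)}-d\,I^{(d-2)}+d\,D_{d/2-2}+\tfrac{d(d-1)}2D_{d/2-1},\\
I_{(\frac32,\frac12,\dots,\frac12)}&=(d-3)I^{(d)}-2I^{(d-2)}+2^{\lfloor(d-1)/2\rfloor}D_{(d-3)/2}.
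\end{aligned}\tag{13}
$$

The first line is eq. (4.5) of [13]. The last is the gravitino, and it involves the fermionic modes. These are known in terms of Painlevé VI functions [12], so (9) extends that exact solution to every massless fermion.

## 4 The universal terms

Let

$$
\mathcal S(\omega)=\frac{2\pi\omega}{e^{2\pi\omega}\mp1}\mp\log\left(1\mp e^{-2\pi\omega}\right)
$$

be the entropy of one oscillator at temperature $1/2\pi$, with upper signs for bosons.

We use the following accepted results for the basic fields. For $d'\ge3$, the divergent powers in $\frac12I^{(d')}$ are $\epsilon^{2-d'},\epsilon^{4-d'},\dots$ They are followed by a logarithm and bounded terms for even $d'$, and by a constant for odd $d'$. These universal terms are those of the thermal entropy on hyperbolic space [2,3,16]. In our notation,

$$
c_{\log}^{(d')}=\frac1\pi\int_0^\infty d\omega\,\mathcal S(\omega)P^{(d')}(i\omega),\qquad
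S_0^{(d')}=\frac i2\int_0^\infty d\omega\,\mathcal S(\omega)P^{(d')}(i\omega)\,(\tanh\pi\omega)^{\pm1},\tag{14}
$$

for even and odd $d'$ respectively. For $d'=2$ the exact results [17] give

$$
\tfrac12I_1=\tfrac16\log\tfrac1\epsilon-\tfrac14\log\log\tfrac1\epsilon+O(1),\qquad
\tfrac12I_{1/2}=\tfrac1{12}\log\tfrac1\epsilon+O(1).\tag{15}
$$

The logarithmic coefficients in (15) also obey the first formula in (14).

### 4.1 Even dimensions

The last sum in (12) stays bounded, and (14) is linear in the polynomial. Writing $P_\lambda=\sum_jp_j\Delta^{2j}$, we conclude

$$
\boxed{\;c_{\log}=\frac1\pi\int_0^\infty d\omega\,\mathcal S(\omega)P_\lambda(i\omega)=\sum_jp_j\,\frac{B_{2j+2}}{2j+1}\times
\begin{cases}1&\text{bosons},\\1-2^{-2j-1}&\text{fermions},\end{cases}\;}\tag{16}
$$

where $B_{2j+2}$ are the Bernoulli numbers. The integral shows that $c_{\log}$ never vanishes and has sign $(-1)^{d/2-1}$.

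A double logarithm can only come from the bosonic $I^{(2)}$. Its coefficient in (12) is $N_2=P_\lambda(0)$, because the other bosonic $P^{(d')}$ vanish at zero. Thus

$$
c_{\log\log}=-\tfrac14P_\lambda(0)\quad\text{for bosons},\qquad c_{\log\log}=0\quad\text{for fermions}.\tag{17}
$$

For bosons this term is present precisely when $\lambda_m\neq0$, that is, when the Young diagram has the maximal number of rows.

In $d=4$, helicities $\pm h$ together have polynomial $2(\Delta^2-h^2)$. Bosons then have $c_{\log}=-(1+15h^2)/45$ and $c_{\log\log}=h^2/2$. Fermions have $c_{\log}=-(7+60h^2)/360$. These reproduce $-16/45$, $-61/45$ and $-71/180$ of [1,7,8].

In $d=6$, with $\ell_1=\lambda_1+1$ and $\ell_2=\lambda_2$, an arbitrary boson has

$$
c_{\log}=\frac{(\ell_1^2-\ell_2^2)\left[3+7(\ell_1^2+\ell_2^2)+105\,\ell_1^2\ell_2^2\right]}{7560}.
$$

Some values are:

| Field | $d$ | $c_{\log}$ | $c_{\log\log}$ |
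|---|---|---|---|
| Maxwell | 6 | $31/1890$ | $0$ |
| Two-form, $\lambda=(1,\pm1)$ together | 6 | $229/630$ | $-1/2$ |
| Hook field, $\lambda=(2,\pm1)$ together | 6 | $2036/945$ | $-3$ |
| Gravitino, $\lambda=(\frac32,\frac12)$, one copy | 6 | $499/5040$ | $0$ |
| Graviton | 6 | $11/140$ | $0$ |
| Graviton | 8 | $-83/5670$ | $0$ |
| Graviton | 10 | $4877/1496880$ | $0$ |

The first entry agrees with [13].

### 4.2 Odd dimensions

Here only $d'\ge3$ appears in (12), so there is neither a logarithm nor a double logarithm. Using (5), the constant term is

$$
\boxed{\;S_0=\frac i2\int_0^\infty d\omega\,\mathcal S(\omega)P_\lambda(i\omega)\,(\tanh\pi\omega)^{\pm1}-\sum_{\Delta\in\Lambda,\ \Delta<\Delta_0}P_\lambda(\Delta)\,\sigma(\Delta)\;}\tag{18}
$$

As an example, take bosons in $d=5$. The scalar constants are

$$
S_0^{(3)}=-\frac{\log2}{8}+\frac{3\zeta(3)}{16\pi^2},\qquad
S_0^{(5)}=\frac{\log2}{128}+\frac{\zeta(3)}{128\pi^2}-\frac{15\zeta(5)}{256\pi^4}.
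$$

From (5), $\sigma(\frac12)=\gamma/2$ and $\sigma(\frac32)=\frac32\gamma-2+\frac12\log12$, where $\gamma$ is Euler's constant. Then (13) gives

$$
S_0^{\rm Maxwell}=3S_0^{(5)}-S_0^{(3)}+\frac\gamma2,\qquad
S_0^{\rm graviton}=5\left(S_0^{(5)}-S_0^{(3)}\right)+\frac{35\gamma}2+5\log12-20 .
$$

The first expression equals $0.3696\ldots$. This is the value quoted in [13], where it was obtained from the entropies of single radial modes.

## 5 Discussion

The equivalence found in [1] is a general property of massless particles. Between concentric spheres, a field of any finite spin differs from a scalar or a spinor only in the multiplicities of its radial modes, and these are the increments of $P_\lambda$. For continuous spin the algebras of bounded regions are trivial [18], so these representations add no further cases.

In even dimensions, $P_\lambda(i\omega)$ is proportional to the Plancherel density of $H^{d-1}$ for spin $\lambda$. Equation (16) therefore has the form of the prescription in [11], although for most $\lambda$ no conformal map to hyperbolic space exists. The reason is that the modes below $\Delta_0$ enter (12) only through bounded differences. In odd dimensions the same differences change the universal term, and the thermal integral must be corrected as in (18).

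Two extensions remain open. For non-conformal fields, two disjoint balls cannot be mapped to the concentric configuration. For massive fields with spin, a harmonic occurs several times, and the radial problem is matrix valued.

## Appendix A: Two consecutive radial modes at short distance

We prove (5). By scale invariance we set $R_1=e^{-\epsilon/2}$ and $R_2=e^{\epsilon/2}$.

### A.1 An integral representation

Let $L$ be a finite dimensional subspace, with nondegenerate commutator in the bosonic case. Let $t_i$ be the eigenvalues of $Z$ compressed to $L$. By (2), the occupation numbers are $(1-|t_i|)/2|t_i|$ for bosons and $(1-t_i)/2$ for fermions. The corresponding oscillator entropies can be written as

$$
1-\log|2t_i|+\frac12\int_{-1}^1du\,\log(1+ut_i),\qquad
\log2+\frac14\int_{-1}^1\frac{du}{u^2}\log(1-u^2t_i^2),
$$

as one checks by direct integration.

Let $G_u$ be the Gram matrix of $L$ for the scalar product $\langle F,(1+uZ)F'\rangle$. Then $\prod_i(1+ut_i)=\det G_u/\det G_0$. For bosons, $\prod_it_i$ is the determinant of the commutator matrix divided by $\det G_0$.

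The bracket is block diagonal on the two regions, so its determinant cancels in the mutual information. What remains is

$$
I_\Delta=\frac14\int_{-1}^1du\,\varpi(u)\,\mathcal J_u(A,B),\qquad
\mathcal J_u(A,B)=\log\frac{\det G_u(A)\det G_u(B)}{\det G_u(A+B)},\tag{19}
$$

with $\varpi=1$ for bosons and $\varpi=u^{-2}$ for fermions.

The quantity $\mathcal J_u$ is the classical Gaussian mutual information of Gelfand and Yaglom [19]. It is nonnegative and increases with both subspaces. The continuum mutual information is the increasing limit over finite sets of modes, so (19) holds in the continuum by monotone convergence.

Adding one vector to a Gram determinant multiplies it by a squared distance. Hence

$$
\mathcal J_u(A+\mathbb Ca,B)=\mathcal J_u(A,B)+\log\frac{\operatorname{dist}^2(a,A)}{\operatorname{dist}^2(a,A+B)}.\tag{20}
$$

We put $u=\tanh\pi\omega$ and measure distances with $\|F\|_\omega^2=\langle F,e^{\pi\omega Z}F\rangle$, which is proportional to the product above. For closed $L$, the distance from a vector $a$ to $L$ is the norm of the functional $[a,\cdot]$ on $L^c$, with respect to $\|\cdot\|_{-\omega}$.

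### A.2 A single ball

Let $\kappa=\Delta-\frac12+i\omega$, and let $\eta_0(t)=(1+t)^\kappa(1-t)^{\bar\kappa}$ on $(-1,1)$. Since $\hat\eta_0=O(|k|^{-\Delta-1/2})$, it belongs to $A_\Delta(1)$.

We write $|k|^{2\Delta-1}=|k|^{2\Delta}\int_0^\infty dy\,e^{-y|k|}$ and use Euler's beta integral for each sign of $k$. For $|t|<1$ this gives

$$
\int\frac{dk}{2\pi}|k|^{2\Delta-1}e^{\pi\omega\operatorname{sgn}k}\,\hat\eta_0(k)\,e^{-ikt}
=\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,\frac{4^{\Delta}|\Gamma(\kappa+1)|^2}{(1-t+iy)^{\kappa+1}(1+t-iy)^{\bar\kappa+1}}=\Gamma(2\Delta).
$$

The last step is Cauchy's beta integral.

It follows that $\langle\hat\eta_0,e^{\pi\omega Z}h\rangle=\Gamma(2\Delta)h(0)$ on $A_\Delta(1)$. Evaluation at zero is therefore continuous. The minimum of $\|h\|^2_\omega$ over $h\in A_\Delta(R)$ with $h(0)=1$ is $R^{-2\Delta}\chi(\omega)$, where

$$
\chi(\omega)=\frac{\Gamma(2\Delta)}{\hat\eta_0(0)}=\frac{\Gamma(2\Delta)\Gamma(2\Delta+1)}{4^\Delta\,|\Gamma(\Delta+\frac12+i\omega)|^2}.\tag{21}
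$$

### A.3 The difference of two modes

Multiplication by $k$ is a unitary map $\mathcal K_{\Delta+1}\to\mathcal K_\Delta$ that commutes with $Z$. It sends $A_{\Delta+1}(R)$ onto

$$
A^0(R)=\{h\in A_\Delta(R):h(0)=0\}.
$$

Passing from $\Delta$ to $\Delta+1$ therefore removes one vector $a$ from the interior and adds one vector $b$ to the exterior. We normalize them by $a(0)=1$ and $[b,h]=h(0)$ for $h\in A_\Delta(R_2)$.

Apply (20) twice, starting from the pair $A^0(R_1)$, $B_\Delta(R_2)$. By (21), the squared distance from $a$ to $A^0(R_1)$ is $R_1^{-2\Delta}\chi$. The squared distance from $b$ to $B_\Delta(R_2)$ is $R_2^{2\Delta}/\chi$. We obtain

$$
D_\Delta=\frac14\int_{-1}^1du\,\varpi(u)\,\delta(u),\qquad
\delta(u)=2\log\left(\chi(\omega)\frac{\|\beta\|}{\|\alpha\|}\right).\tag{22}
$$

Here $\alpha(F)=[a,F]$ and $\beta(F)=F(0)$. They are regarded as functionals on

$$
T_\epsilon=A_\Delta(R_2)\cap A^0(R_1)^c,
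$$

with the norm $\|\cdot\|_{-\omega}$. It remains to find the limit of $\|\alpha\|/\|\beta\|$.

*Fermions.* We may choose $a$ independent of $\epsilon$. By continuity of dilatations, $T_\epsilon$ decreases to $A_\Delta(1)\cap A^0(1)^\perp$. This is the line spanned by the $\omega=0$ minimizer of section A.2, on which $\alpha=\chi(0)\beta$. Norms of functionals converge along decreasing subspaces, so $\|\alpha\|/\|\beta\|\to\chi(0)$.

*Bosons.* We use the radial coordinate $x=\log r$ and write

$$
F(k)=|k|^{-\Delta}\int dx\,\sqrt{|k|e^x}\left[\xi_0(x)J_{\Delta-\frac12}(|k|e^x)+\operatorname{sgn}(k)\,\xi_1(x)J_{\Delta+\frac12}(|k|e^x)\right].
$$

The Mellin transform of the Bessel function and the Weber–Schafheitlin integral give

$$
\pi\|F\|^2=\int\frac{dq}{2\pi}\left(X_\Delta|\hat\xi_0|^2+X_{\Delta+1}|\hat\xi_1|^2\right),\qquad
X_\Delta(q)=\frac12\left|\frac{\Gamma(\frac{\Delta+iq}2)}{\Gamma(\frac{\Delta+1+iq}2)}\right|^2,
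$$

$$
\pi[F,F]=2\operatorname{Re}\iint_{x<x'}dx\,dx'\,e^{\Delta(x-x')}\,\bar\xi_0(x)\,\xi_1(x').
$$

In particular, $\xi_0$ and $\xi_1$ range over the Sobolev space $H^{-1/2}(\mathbb R)$.

By the Paley–Wiener theorem for Hankel transforms, $F\in A_\Delta(R)$ exactly when both are supported in $x\le\log R$. In that case $F(0)=\rho^{-1}\int e^{\Delta x}\xi_0$, with $\rho=2^{\Delta-1/2}\Gamma(\Delta+\frac12)$.

Imposing zero commutator with $A^0(R_1)$ forces $\xi_0=\xi_1=0$ for $x<-\epsilon/2$. So $T_\epsilon$ consists of the pairs supported in $|x|\le\epsilon/2$, and on it

$$
\beta=\frac1\rho\int dx\,e^{\Delta x}\xi_0,\qquad
\alpha=\frac\rho\pi\int dx\,e^{-\Delta x}\xi_1 .
$$

Now consider the involution $\xi_0(x)\leftrightarrow\xi_1(-x)$ of $T_\epsilon$. It preserves $[F,F]$ and turns $\alpha$ into $(\rho^2/\pi)\beta$. It also changes $\|F\|^2$ only by a factor $1+o(1)$, uniformly on $T_\epsilon$, for two reasons:

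- The functions $X_\Delta$ and $X_{\Delta+1}$ are even, continuous and positive, and their ratio tends to one at large $|q|$.
- On any bounded range of $q$ we have $|\hat\xi(q)|^2\le C\|\xi\|_{H^{-1/2}}^2/\log(1/\epsilon)$. This follows by pairing $\xi$ with $e^{iqx}$ times a logarithmic cutoff function equal to one on its support, whose squared $H^{1/2}$ norm is $O(1/\log(1/\epsilon))$.

At fixed $\omega$ the same then holds for $\|F\|^2_{-\omega}=\cosh(\pi\omega)\|F\|^2-\sinh(\pi\omega)[F,F]$. Using the duplication formula,

$$
\frac{\|\alpha\|}{\|\beta\|}\to\frac{\rho^2}{\pi}=\frac{\Gamma(2\Delta)\Gamma(2\Delta+1)}{4^\Delta\,\Gamma(\Delta)\Gamma(\Delta+1)} .
$$

### A.4 The limit of the integral

Apply the spectral theorem to $Z$ compressed to $T_\epsilon$. Up to a common factor, each of $\|\alpha\|^2$ and $\|\beta\|^2$ is its value at $u=0$ times $\int d\nu(t)/(1-ut)$, for some probability measure $\nu$ on $[-1,1]$.

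Hence $\log(\|\beta\|^2/\|\alpha\|^2)$ differs from its value at $u=0$ by at most $\log\frac{1+|u|}{1-|u|}$. Its second derivative near $u=0$ is also bounded uniformly in $\epsilon$.

The function $\delta$ is even, by the reflection $k\to-k$. For fermions $\delta(0)=0$, since interior and exterior are orthogonal at $u=0$. Finally, $\log\chi$ grows only linearly in $|\omega|$. Dominated convergence therefore applies to (22), and gives

$$
\lim_{\epsilon\to0}D_\Delta=
\begin{cases}
\displaystyle\int_0^\infty\frac{\pi\,d\omega}{\cosh^2\pi\omega}\,\log\frac{\Gamma(\Delta)\Gamma(\Delta+1)}{|\Gamma(\Delta+\frac12+i\omega)|^2}&\text{bosons},\\[12pt]
\displaystyle\int_0^\infty\frac{\pi\,d\omega}{\sinh^2\pi\omega}\,\log\frac{\Gamma(\Delta+\frac12)^2}{|\Gamma(\Delta+\frac12+i\omega)|^2}&\text{fermions}.
\end{cases}
$$

We insert Malmstén's representation of $\log\Gamma$ and integrate over $\omega$. The two expressions become

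$$
\int_0^\infty\frac{dt}{t}\,e^{-\Delta t}\,\frac{d}{dt}\left(t\coth\frac t2\right),\qquad
-\int_0^\infty\frac{dt}{t}\,e^{-\Delta t}\,\frac{d}{dt}\left(\frac{t}{\sinh(t/2)}\right).
$$

Both vanish as $\Delta\to\infty$. Their derivatives with respect to $\Delta$ are $2+1/\Delta-2\Delta\psi'(\Delta)$ and $2\Delta\psi'(\Delta+\frac12)-2$. The functions $2\sigma(\Delta)$ have the same derivatives and also vanish at infinity. This proves (5).
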